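# Two Stage Scaling in the Electron Box at Arbitrary Tunneling Strength

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the single electron box at zero temperature near a degeneracy point, keeping all charge states. We prove that two stage scaling holds for every tunneling strength $\alpha_0>0$. Charge conservation forces the system out of the strong coupling regime, and a positivity argument shows that exactly two levels remain. The running coupling then obeys $1/\alpha(\omega)\simeq2\ln(\omega_c/\omega)$, and the renormalized gap is $\Delta\simeq A\Delta_0/[2\ln(\omega_c/\Delta_0)]$ with $0<A<\infty$. Hence the island charge is continuous, the band edge is never flat, and there is no intermediate fixed point. The phase correlator decays as $1/[4\alpha_0\ln(\omega_c\tau)]$.

## I. Introduction

A small metallic island attached to a lead has two charge states of equal energy when the gate charge is $Q_x=e/2$. Near this point their bare splitting $\Delta_0=E_C(1-2Q_x/e)$ is small, and tunneling produces infrared divergences. For $\alpha_0\ll1$ the leading logarithms can be summed in a two-level approximation [1,2], with the result

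$$\frac{\alpha(\omega)}{\alpha_0}=\frac{\Delta(\omega)}{\Delta_0}=\frac1{1+2\alpha_0\ln(E_C/\omega)} . \tag{1}$$

For stronger tunneling, a transition to a gapless phase [3] and a flat band edge [4] were both predicted. Falci, Heins, Schön and Zimanyi [1] proposed instead that scaling has two stages. A large coupling first decreases to a value of order one, and from there the two-level flow takes over. They assumed that the two stages join and that the gap follows the bandwidth during the first one.

Later work supports this picture. König and Schoeller [5] integrated truncated flow equations for all charge states and found an infinite slope of the charge at $Q_x=e/2$. Burmistrov and Pruisken [6] combined the two asymptotic regimes into a flow diagram. Lukyanov, Tsvelik and Zamolodchikov [7] conjectured exact partition functions in the scaling limit $\alpha_0\to\infty$, and identified the infrared theory as a spin coupled to two baths. Their formulas have been tested by Monte Carlo [8], and the two-bath model has been studied by perturbative and numerical renormalization [9].

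None of these treatments controls intermediate couplings, where there is no small parameter. Rigorous results for the equivalent classical spin chain [10] need a positive phase measure, which is absent at $Q_x=e/2$. Our aim is to prove the infrared laws for all $\alpha_0$, without truncating the charge states and without assuming integrability.

Section II defines the model and states the result. In section III we show that the coupling always becomes weak, and in section IV that only two levels survive. Section V derives the flow and proves that the gap amplitude is nonzero. In section VI we obtain the observables and discuss what remains open.

## II. The model

Let $n$ be the number of excess electrons, $p=n-\frac12$, and let $u=e^{i\varphi}$ be the unitary operator that raises $n$ by one. In a junction with many channels the electron-hole pairs act as two boson fields $a_\omega,b_\omega$, with $0<\omega<\omega_c$. Put $X_\omega=a^\dagger_\omega+b_\omega$ and $\lambda_\omega=\sqrt{\alpha_0\omega}$. For a frequency interval $I$ define

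$$F_I=\int_I\omega\,(a_\omega^\dagger a_\omega+b_\omega^\dagger b_\omega)\,d\omega,\qquad V_I=-\int_I\lambda_\omega\,(X_\omega^\dagger u+X_\omega u^\dagger)\,d\omega .$$

The degenerate box with infrared cutoff $\sigma$, and the full box, are described by

$$H_\sigma=E_Cp^2+F_{[\sigma,\omega_c]}+V_{[\sigma,\omega_c]},\qquad H=H_{\sigma=0}+\Delta_0\,p+\frac{\Delta_0^2}{4E_C}. \tag{2}$$

We denote their ground state energies by $E_\sigma$ and $E_G(Q_x)$. Expanding in $V$ and contracting the bosons gives the charge representation of the Ambegaokar–Eckern–Schön model [11], Eq. (4) of Ref. [1]. The zero-temperature kernel is $\alpha_0\int_0^{\omega_c}\omega e^{-\omega|\tau|}d\omega\simeq\alpha_0/\tau^2$.

We use three elementary facts. First, the charge

$$\mathcal Q=p+\int q_\omega\,d\omega,\qquad q_\omega=a^\dagger_\omega a_\omega-b^\dagger_\omega b_\omega,$$

is conserved. The reflection $p\to-p$, $a\leftrightarrow b$ is a symmetry of $H_\sigma$ that reverses $\mathcal Q$. Second, completing the square gives

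$$\tfrac12F_I+V_I\ge-4\alpha_0|I| . \tag{3}$$

Third, for $\sigma>0$ the spectrum within $\sigma$ of the ground state energy is discrete, also after adding a bounded potential for $\varphi$. To see this, replace $\omega$ in $F$ by a step function, as in Ref. [12]. Only finitely many modes then couple to the island, and together with it they have compact resolvent. The other modes are free and cost at least $\sigma$. The error is bounded by $F/\sigma$ times the step size.

Write $l(\omega)=\ln(\omega_c/\omega)$. All constants below may depend on $\alpha_0$, $E_C$ and $\omega_c$.

**Theorem.** *For all $\alpha_0,E_C,\omega_c>0$ there is a constant $0<A<\infty$ with the following properties.*

*(a) The ground states of $H_\sigma$ form a doublet $\psi_\pm$ with $\mathcal Q=\pm\frac12$. For small $\sigma$ all other states lie at least $\sigma/8$ higher.*

*(b) Let $Z_\sigma=\langle\psi_+,u\psi_-\rangle$ and $\zeta_\sigma=\langle\psi_+,p\psi_+\rangle$. As $\sigma\to0$, with $l=l(\sigma)$, the running coupling $\alpha(\sigma)=\alpha_0Z_\sigma^2$ and the first-order splitting $\Delta(\sigma)=2\zeta_\sigma\Delta_0$ satisfy*

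$$\frac1{\alpha(\sigma)}=2l+O(\ln l),\qquad \frac{\Delta(\sigma)}{\Delta_0}=A\,\alpha(\sigma)\,[1+O(1/l)] . \tag{4}$$

*(c) Without infrared cutoff, as $\Delta_0\downarrow0$ and with $l=l(\Delta_0)$,*

$$\Delta\equiv2\,[E_G(e/2)-E_G(Q_x)]=\frac{A\Delta_0}{2l}\Big[1+O\Big(\frac{\ln l}{l}\Big)\Big],\qquad \frac12-\langle n\rangle=\frac{A+o(1)}{4l}. \tag{5}$$

*(d) At $Q_x=e/2$, as $\tau\to\infty$ and uniformly in the cutoff $0<\sigma\le1/\tau$,*

$$\langle\cos[\varphi(\tau)-\varphi(0)]\rangle=\frac{1+O([\ln\omega_c\tau]^{-1/2})}{4\alpha_0\ln(\omega_c\tau)} . \tag{6}$$

## III. First stage: escape from strong coupling

We measure the size of an operator at scale $\sigma$ by

$$\|O\|_\sigma=\|R_\sigma OR_\sigma\|,\qquad R_\sigma=(1+K_\sigma)^{-1/4},\qquad K_\sigma=(H_\sigma-E_\sigma)/\sigma .$$

The effective coupling to the modes below $\sigma$ is controlled by $m_\sigma=\|u\|_\sigma$. In this section we prove

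$$m_\sigma\to0\quad\text{as }\sigma\to0. \tag{7}$$

This is a statement of the type of Coleman's theorem [13]. The idea is that an ordered phase would make the charge of each frequency shell fluctuate at that shell's own frequency. Such fluctuations cannot cancel between shells, although the total charge is conserved.

Add a field $-h(u+u^\dagger)$ to $H_\sigma$. Let $\psi$ be a ground state, let $L\ge0$ be the Hamiltonian measured from its energy, and put $M=|\langle\psi,u\psi\rangle|$. We first show that $M\to0$ as $\sigma,h\to0$.

Let $s_i=2^{-i}\omega_c$ and $I_i=[s_i,2s_i]$. Fix $N$ and take $\sigma,h\le s_N$. The constants $C$ will not depend on $\sigma$, $h$, $i$ or $N$. Removing modes cannot lower the ground state energy, so Eq. (3) gives

$$F_{[\sigma,s]}\le2L+8\alpha_0s,\qquad \|c(f)v\|\le C\|f\|_2\,\|(1+L/s_i)^{1/2}v\| . \tag{8}$$

Here $f$ is supported in $I_i$, and $c$ is any of $a,a^\dagger,b,b^\dagger$. Equation (3) also bounds $\|p\psi\|$.

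The equations of motion give

$$a_\omega\psi=\frac{\lambda_\omega}{L+\omega}u^\dagger\psi,\qquad b_\omega\psi=\frac{\lambda_\omega}{L+\omega}u\psi,$$

$$[L,X_\omega]=\omega(a^\dagger_\omega-b_\omega),\qquad[L,q_\omega]=\lambda_\omega(X_\omega u^\dagger-X_\omega^\dagger u). \tag{9}$$

Since $a$ and $b$ commute, $q_\omega=X_\omega a_\omega-X^\dagger_\omega b_\omega$. Combining these relations we find the exact identity

$$(L-\omega)\,q_\omega\psi=\lambda_\omega\Big(X_\omega\frac L{L+\omega}u^\dagger\psi-X_\omega^\dagger\frac L{L+\omega}u\psi\Big). \tag{10}$$

It is understood after integration over $\omega$. The product $b_\omega a_\omega\psi$ is well defined, because a second use of the equations of motion shows that $b_{\omega'}a_\omega\psi$ is continuous.

The right side of Eq. (10) does not contain the static part of $u\psi$. Let $\mu$ be the sum of the spectral measures of $L$ in $u\psi$ and $u^\dagger\psi$. Its mass is 2, so

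$$w_i=\int\frac{E^2s_i}{(E+s_i)^3}\,d\mu(E)\qquad\text{satisfies}\qquad\sum_iw_i\le C .$$

We claim that for $\nu\in I_i$

$$r(\nu)=\frac1{L+s_i}\int_{s_i}^\nu(L-\omega)q_\omega\psi\,d\omega\qquad\text{satisfies}\qquad\|r(\nu)\|\le C\sqrt{w_i}. \tag{11}$$

Insert Eq. (10), and move $(L+s_i)^{-1}$ to the right of $X_\omega$ and $X_\omega^\dagger$ using Eq. (9). This gives finitely many terms $B\int_{s_i}^\nu c_\omega\phi_\omega d\omega$, where $\|B\|\le1$ and

$$\phi_\omega=(\omega/s_i)^k\,\lambda_\omega\,\frac1{L+s_i}\,\frac L{L+\omega}\,u^{\pm1}\psi,\qquad k=0,1 .$$

After multiplication by $(1+L/s_i)^{1/2}$, both $\phi_\omega$ and $s_i\partial_\omega\phi_\omega$ have norm at most $C\sqrt{w_i/s_i}$. Writing $\phi_\omega=\phi_{s_i}+\int_{s_i}^\omega\partial_{\omega'}\phi_{\omega'}d\omega'$ and applying Eq. (8) proves the claim.

Next we resolve the charge in energy with the filter $g_t(E)=tE/(E+t)^2$, for which $\int_0^\infty g_t(E)^2dt/t=1/6$ when $E>0$. For a family of vectors $v_t$ put $\|v\|_*^2=\int_{s_N}^{\omega_c}\|v_t\|^2dt/t$. We have

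$$\int_{I_i}[g_t(L)-g_t(\omega)]\,q_\omega\psi\,d\omega=\int_{I_i}\kappa_t(L,\nu)\,dr(\nu),\qquad \kappa_t(E,\nu)=\frac{(E+s_i)\,t\,(t^2-E\nu)}{(E+t)^2(\nu+t)^2}. \tag{12}$$

Expanding the numerator shows that $|\kappa_t|+|\nu\partial_\nu\kappa_t|\le C[g_t(E)+g_t(\nu)]$. Integration by parts and Eq. (11) therefore bound the $*$-norm of Eq. (12) by $C\sqrt{w_i}$.

The charge $\mathcal Q_N=p+\int_{s_N}^{\omega_c}q_\omega d\omega$ fails to be conserved only through the field and the modes below $s_N$. Equations (8) and (9) give $\|L\mathcal Q_N\psi\|\le Cs_N$. Since $g_t(L)\le L/t$, it follows that $\|g_t(L)\mathcal Q_N\psi\|_*\le C$. Also $\|g_t(L)p\psi\|_*\le\|p\psi\|\le C$. Summing Eq. (12) over the shells, we conclude that $\mathcal G_t=\int_{s_N}^{\omega_c}g_t(\omega)q_\omega d\omega$ satisfies

$$\|\mathcal G_t\psi\|_*\le C+C\sum_{i\le N}\sqrt{w_i}. \tag{13}$$

A lower bound follows from the uncertainty relation. For $t\in I_i$ let $Y=s_i^{-1/2}\int_{I_i}a_\omega d\omega$. Equation (8) bounds $\|Y\psi\|$ and $\|Y^\dagger\psi\|$, while Eq. (9) gives

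$$|\langle\psi,[Y,\mathcal G_t]\psi\rangle|=M\,s_i^{-1/2}\int_{I_i}g_t(\omega)\frac{\lambda_\omega}\omega\,d\omega\ge M/C .$$

Thus $\|\mathcal G_t\psi\|\ge M/C$ for every $t\in[s_N,\omega_c]$, and

$$M\sqrt N\le C+C\sum_{i\le N}\sqrt{w_i}. \tag{14}$$

Suppose that $M\ge M_0>0$ along a sequence $\sigma,h\to0$. Pass to a subsequence on which every $w_i$ converges. The limits are summable, so the limiting right side of Eq. (14) is $o(\sqrt N)$. This is a contradiction, and hence $M\to0$.

The ground state energy in the field is at least $E_\sigma-2hM$. Conjugating with $e^{i\theta\mathcal Q}$, we obtain for every $\theta$

$$\mathrm{Re}\,(e^{i\theta}u)\le M+\frac{\sigma}{2h}K_\sigma .$$

Take $h=\sqrt{\sigma\omega_c}$. For each fixed $k$, the compression of $u$ to the subspace $K_\sigma\le k$ then tends to zero in norm. On the complement $R_\sigma\le k^{-1/4}$, and $\|u\|=1$. This proves Eq. (7).

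The remaining modes are now a small perturbation. Let $I=[\sigma',\sigma]$ with $0\le\sigma'<\sigma$. Use units with $\sigma=1$, and abbreviate $m=m_\sigma$, $K=K_\sigma$, $F=F_I$. Since $\omega\le1$ on $I$, the Schwarz inequality and $(F+\omega)a_\omega=a_\omega F$ give

$$\|(1+F)^{-1/4}a(\lambda)v\|^2\le C\langle v,F(1+F)^{-1/2}v\rangle ,$$

and the same holds for $b$. We combine this with the definition of $m$ and the inequalities

$$(1+K)^{1/2}(1+F)^{1/2}\le1+K+F,\qquad(1+K)^{1/2}F(1+F)^{-1/2}\le2(K+F).$$

For every vector the result is

$$|\langle V_I\rangle|\le Cm\,\langle1+K+F\rangle^{1/2}\langle K+F\rangle^{1/2}. \tag{15}$$

For small $m$ this implies, with the units restored,

$$\pm V_I\le\tfrac12(H_\sigma-E_\sigma+F_I)+C\sigma m^2,\qquad0\le E_\sigma-E_{\sigma'}\le C\sigma m^2. \tag{16}$$

Fix $\rho=10^{-6}$ and $\sigma_j=\rho^j\omega_c$. We write the index $j$ for $\sigma_j$. A *step* is a change $\sigma\to\sigma'$ with $\rho^2\le\sigma'/\sigma\le\rho$. Every small cutoff is reached from some $\sigma_j$ by one step. For a step, Eqs. (15) and (16) give

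$$(1-Cm)(1+D)\le1+K_{\sigma'}\le(1+Cm)(1+D),\qquad D=(H_\sigma-E_\sigma+F_I)/\sigma' . \tag{17}$$

## IV. The two-level regime

Equation (7) still allows a large multiplet of nearly degenerate charge states. We exclude this by a quantitative version of the Perron–Frobenius argument for boson Hamiltonians [14].

Call a vector positive if its wave function in charge and Fock space is nonnegative. Both $-V$ and the uncoupled semigroup preserve positivity, so every term of the Dyson series does. In particular, switching off couplings decreases matrix elements between positive vectors.

Between nonzero positive vectors of equal $\mathcal Q$ these matrix elements are strictly positive. Indeed, one term of the series annihilates all bosons of a component of the first vector and creates those of a component of the second. We use the standard consequence [15]: if a self-adjoint semigroup has this property and the bottom of the spectrum is an eigenvalue, then that eigenvalue is simple and has a strictly positive eigenvector.

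To compare different charges we take two copies of the box and use Ginibre's duplicated variables [16], $\varphi=\vartheta+\chi$ and $\varphi'=\vartheta-\chi$. The island states become $e^{ik\vartheta}\cos r\chi$ and $e^{ik\vartheta}\sin r\chi$, with integers $k,r$ and $k+r$ odd. Their energy is $E_C(k^2+r^2)/2$.

For fixed $k$ and fixed parity in $\chi$, these functions are the Neumann or Dirichlet eigenfunctions of the Laplacian on $(0,\pi/2)$. We call an island state positive if each of these components is nonnegative on $(0,\pi/2)$. The heat kernels on this interval are strictly positive, and multiplication by $e^{\pm i\vartheta}\cos\chi$ or $e^{\pm i\vartheta}\sin\chi$ preserves positivity. In terms of the modes

$$a_1=\frac{a+a'}{\sqrt2},\quad b_1=\frac{b+b'}{\sqrt2},\quad a_2=\frac{i(a-a')}{\sqrt2},\quad b_2=\frac{-i(b-b')}{\sqrt2},$$

the coupling reads

$$V+V'=-\sqrt2\int\lambda_\omega\,e^{i\vartheta}\big[\cos\chi\,(a_1+b_1^\dagger)+\sin\chi\,(a_2+b_2^\dagger)\big]d\omega+\text{h.c.} \tag{18}$$

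Its negative preserves positivity in the Fock basis of these modes.

The total charge $\mathcal Q+\mathcal Q'$ and the exchange parity of the copies are conserved. Together they fix $k$ and the parity in $\chi$ of the boson-free component. The argument above therefore applies in each of the two sectors with total charge zero.

Let $\psi$ be a ground state of $H_\sigma$ with definite charge, and $\tilde\psi$ its reflection. They are orthogonal because the charge is a half-integer. The vectors $\psi\otimes\tilde\psi\pm\tilde\psi\otimes\psi$ are then the unique ground states of the two sectors. Thus the ground level of $H_\sigma$ is a doublet. The antisymmetric vector overlaps with $\sin\chi\otimes\Omega$, where $\Omega$ is the boson vacuum, so the charges are $\pm\frac12$. We choose $\psi_\pm$ positive.

It remains to bound the gap. Work in the symmetric sector, and put $\mathbb K_j=K_j+K_j'$. Fix $j$ large. For $i\ge j$ let $\Pi_i$ project the modes between $\sigma_{i+1}$ and $\sigma_i$ on their vacuum.

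If $v$ is a unit vector with $\langle\mathbb K_{i+1}\rangle\le\frac14$, then Eq. (17) gives $\langle D+D'\rangle\le\frac12$. Since $D+D'\ge\mathbb K_i/\rho+(1-\Pi_i)$, and $\Pi_i$ commutes with $\mathbb K_i$,

$$\|\Pi_iv\|^2\ge\tfrac12,\qquad\langle\Pi_iv,\mathbb K_i\Pi_iv\rangle\le\tfrac14\|\Pi_iv\|^2 . \tag{19}$$

This estimate can be iterated from any $J>j$ back to $j$.

At the fixed scale $j$, consider the positive unit vectors with $\langle\mathbb K_j\rangle\le\frac14$. At least half of their weight lies in the finite-dimensional subspace $\mathbb K_j\le\frac12$, so their weak limits are nonzero and positive. Their overlaps with the strictly positive ground state are therefore bounded below. Hence there are $t,c>0$ such that any two of them satisfy

$$\langle v,e^{-t\sigma_j\mathbb K_j}v'\rangle\ge c . \tag{20}$$

Suppose now that $\mathbb K_J$ has an eigenvalue $0<g\le\frac14$ in this sector. A real eigenvector is orthogonal to the ground state, so it has nonzero positive and negative parts $v_\pm$. With $T_s=e^{-s\mathbb K_J}$, the eigenvalue equation gives

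$$0\le\langle v_+,T_sv_-\rangle=\langle v_\pm,T_sv_\pm\rangle-e^{-sg}\|v_\pm\|^2 . \tag{21}$$

Letting $s\to0$ shows that both normalized parts have $\langle\mathbb K_J\rangle\le g$. Equation (21) also gives $\langle v_+,T_sv_-\rangle\le sg\|v_+\|\|v_-\|$.

For a lower bound take $s=t\sigma_J$. Switch off the couplings below $\sigma_j$, and keep only the components of $v_\pm$ with those modes empty. Both operations decrease the matrix element. Equations (19) and (20) then yield

$$t\sigma_J\,g\ \ge\ c\,e^{-2t(E_j-E_J)}\,2^{-(J-j)} .$$

The difference $E_j-E_J$ is bounded and $\sigma_J=\rho^J\omega_c$, so this fails for large $J$.

If $K_J$ had an eigenvector $\phi$ of definite charge with eigenvalue in $(0,\frac18]$, then $\phi\otimes\tilde\phi+\tilde\phi\otimes\phi$ would supply such a $g$. So none exists for large $J$. For one further step the third eigenvalue of $D$ is at least 1, and Eq. (17) extends the gap to all small $\sigma$. This proves part (a).

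## V. Second stage: weak coupling scaling

We now follow the doublet shell by shell, in the manner of Ref. [17]. Let $P$ project on the doublet, let $\bar P=1-P$, and let $\hat O$ be the $2\times2$ matrix of an operator $O$ in the basis $\psi_\pm$. By symmetry $\hat u=ZS^+$ and $\hat p=\zeta S^z$, where $S^\pm$ are the raising and lowering matrices and $S^z=\mathrm{diag}(1,-1)$. The matrix elements that leave the doublet are measured by

$$\eta(O)=\|\bar PR_\sigma OP\|+\|\bar PR_\sigma O^\dagger P\| .$$

Note that $\|p\|_\sigma<\infty$, because $p^2\le C(H_\sigma-E_\sigma+1)$.

Consider one step from a small $\sigma$, with $I=[\sigma',\sigma]$ and $\ell=\ln(\sigma/\sigma')$. Extend $O$ to $O'=O\otimes e^{-2tF_I}$ for some $t\ge0$. We claim that, uniformly in $t$,

$$\|O'\|_{\sigma'}\le2\|\hat O\|+\tfrac12\|O\|_\sigma, \tag{22}$$

$$\eta(O')\le\tfrac12\eta(O)+Cm\|O\|_\sigma, \tag{23}$$

$$\|\hat O'-\hat O\|\le Cm^2\|O\|_\sigma . \tag{24}$$

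For $t=0$ we claim the sharper formula

$$\hat O'=\hat O+\alpha(\sigma)\,\ell\,\big(S^+\hat OS^-+S^-\hat OS^+-\hat O\big)+\mathcal E, \tag{25}$$

$$\|\mathcal E\|\le C\,[m^4+\eta(u)^2]\,\|O\|_\sigma+Cm\,\eta(u)\,\eta(O).$$

To prove Eq. (22), use Eq. (17) and the operator monotonicity of the square root. They allow us to replace $R_{\sigma'}$ by $(1+K_\sigma/\rho)^{-1/4}$ at the cost of a factor $1+Cm$. On the doublet this operator equals 1. On its complement, part (a) bounds it by $(9\rho)^{1/4}R_\sigma<R_\sigma/12$. Splitting $O$ into four blocks gives Eq. (22).

In each of the sectors $\mathcal Q=\pm\frac12$, the operator $D$ has a simple zero eigenvalue and a gap of at least 1. By Eq. (15), $\pm V_I/\sigma'\le Cm(1+D)$. Ordinary perturbation theory therefore converges:

$$\psi'\propto\psi\otimes\Omega+\sum_{k\ge1}\phi_k,\qquad\|(1+D)^{1/2}\phi_k\|\le(Cm)^k,\qquad\phi_k\perp\psi\otimes\Omega .$$

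The number of shell bosons in $\phi_k$ has the parity of $k$. Odd orders thus drop out of $\hat O'$, which proves Eq. (24).

For Eq. (23), replace $\psi'$ by $\psi\otimes\Omega$, with an error $Cm\|O\|_\sigma$. The vector $PO\psi\otimes\Omega$ lies within $Cm\|\hat O\|$ of the new doublet. The contribution of $\bar PO\psi\otimes\Omega$ gains the factor $(9\rho)^{1/4}$, as above.

For Eq. (25) we need the first-order term

$$\phi_1=\int_I\frac{\lambda_\omega}{H_\sigma-E_\sigma+\omega}\,(a_\omega^\dagger u^\dagger+b_\omega^\dagger u)\,\psi\otimes\Omega\;d\omega .$$

Its doublet part is $Z\int_I(\lambda_\omega/\omega)(a^\dagger_\omega S^-+b^\dagger_\omega S^+)\,\psi\otimes\Omega\,d\omega$. Since $\int_I\lambda_\omega^2\,d\omega/\omega^2=\alpha_0\ell$, this part and the normalization produce the explicit terms of Eq. (25).

The other terms are estimated as follows. The vector $R_\sigma^{-1}\bar P\phi_1$ has norm at most $C\eta(u)$, so it contributes at most $Cm\eta(u)\eta(O)+C\eta(u)^2\|O\|_\sigma$. The boson-free part of $\phi_2$ is orthogonal to the doublet. One of its two factors $u$ must therefore leave the doublet, and it contributes at most $Cm\eta(u)\eta(O)$. Higher orders contribute at most $Cm^4\|O\|_\sigma$. This proves Eq. (25).

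These recursions alone would allow $Z$ or $\zeta$ to vanish accidentally in the crossover region, and a vanishing $\zeta$ would flatten the band. To exclude this we need a monotonicity property.

For $O=u$ or $p$, write $c_\sigma$ for $Z_\sigma$ or $\zeta_\sigma$, and write $[O]$ for the corresponding matrix element between ground states of $H_{\sigma'}$. For all $0<\sigma'<\sigma\le\omega_c$ and $t>0$ we claim

$$c_{\sigma'}\ \ge\ e^{-2t(E_\sigma-E_{\sigma'})}\,\big[\,e^{-t(H_\sigma-E_\sigma)}\,O\,e^{-t(H_\sigma-E_\sigma)}\otimes e^{-2tF_I}\big]. \tag{26}$$

For $O=u$ this follows by switching off the couplings in $I$ in the identity $\psi'_\pm=e^{-t(H_{\sigma'}-E_{\sigma'})}\psi'_\pm$.

The operator $p$ does not preserve positivity and needs a separate argument. Evolve $|p=\frac12\rangle\otimes\Omega$ for an imaginary time $T$, with couplings $\lambda_\omega(s)\ge0$ that depend on the time $s$ before the end. Call the result $\Psi$. We show that $\langle\Psi,p\Psi\rangle$ is nondecreasing in these couplings.

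By Wick's theorem the bosons can be replaced by a complex Gaussian process $\mathcal X(\tau)$ on $[-T,T]$, with covariance $\int\lambda_\omega(|\tau|)\lambda_\omega(|\tau'|)e^{-\omega|\tau-\tau'|}d\omega$. The ket evolves in the real potential $-2\,\mathrm{Re}(\bar{\mathcal X}(-s)e^{i\varphi})$, and the bra in the one with $\mathcal X(s)$.

Let $\Phi(\vartheta,\chi)$ be the ket at $\varphi$ times the conjugate bra at $\varphi'$. It starts as $e^{i\chi}$ and evolves in the potential

$$-2\,\mathrm{Re}\;e^{i\vartheta}\big(\bar Y_1\cos\chi+\bar Y_2\sin\chi\big),\qquad \bar Y_1=\bar{\mathcal X}(-s)+\bar{\mathcal X}(s),\quad \bar Y_2=i[\bar{\mathcal X}(-s)-\bar{\mathcal X}(s)] .$$

The processes $Y_1$ and $Y_2$ are independent. Their covariances are

$$2\int\lambda_\omega(s)\lambda_\omega(s')\big(e^{-\omega|s-s'|}\pm e^{-\omega(s+s')}\big)d\omega\ \ge0 . \tag{27}$$

The quantity we want is the Gaussian average

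$$\langle\Psi,p\Psi\rangle=\mathbb E\int\frac{d\vartheta}{2\pi}\,\frac1{2i}\,\partial_\chi\Phi(\vartheta,0).$$

Each Wick term is a product of covariances (27) times a string of heat kernels and factors $e^{\pm i\vartheta}\cos\chi$, $e^{\pm i\vartheta}\sin\chi$. The number of sines is even.

The string acts on $\cos\chi+i\sin\chi$. The image of $\cos\chi$ is even in $\chi$ and does not contribute. The image of $\sin\chi$ is odd in $\chi$ and positive in the sense of section IV, so its $k=0$ component has a nonnegative derivative at $\chi=0$. Every term is therefore nonnegative and nondecreasing in $\lambda_\omega(s)$. Switching off the couplings in $I$ for $s<t$, and letting $T\to\infty$, proves Eq. (26).

A first consequence is that $c_{\sigma'}>0$ for every $\sigma'>0$. Take $\sigma=\omega_c$ and $t$ large in Eq. (26). The right side is then dominated by the bare states $|\pm\frac12\rangle\otimes\Omega$, whose overlaps with $\psi'_\pm$ are positive.

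Now consider any operator with $\hat O=cS^+$ or $cS^z$, and with the same symmetry as $u$ or $p$. Call it *doublet dominated* at scale $j$ if $\|O\|_j\le8c$. For large $j$, Eqs. (22) and (24) then give

$$c'\ge\tfrac78c,\qquad\|O'\|_{j+1}\le6c\le8c' .$$

The property therefore persists at all later scales.

Fix a large $j$. Because $c_j>0$, the operator $e^{-t(H_j-E_j)}Oe^{-t(H_j-E_j)}$ is doublet dominated when $t$ is large. Equation (26) then gives $c_J\ge\text{const}\cdot(7/8)^J$ for $O=u$ and for $O=p$.

If $u$ or $p$ were not doublet dominated at any large scale, Eq. (22) would instead give $c_J\le\|O\|_J\le C(3/4)^J$. Hence both operators are doublet dominated for all large $j$. Iterating Eq. (23), and using $(7/8)^2>1/2$, we obtain

$$m\le8Z,\qquad\|p\|_\sigma\le8\zeta,\qquad\eta(u)\le CZ^2,\qquad\eta(p)\le CZ\zeta . \tag{28}$$

One further step extends these bounds to all small $\sigma$.

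The errors in Eq. (25) are now of relative order $\alpha^2$. Inserting $\hat O=ZS^+$ and $\hat O=\zeta S^z$ gives

$$\frac{Z'}Z=1-\alpha\ell+O(\alpha^2),\qquad\frac{\zeta'}\zeta=1-2\alpha\ell+O(\alpha^2). \tag{29}$$

The first equation says $1/\alpha'=1/\alpha+2\ell+O(\alpha)$. Since $\alpha\to0$, it sums to $1/\alpha=2l+O(\ln l)$. The ratio $2\zeta/\alpha$ changes by a factor $1+O(j^{-2})$ in step $j$. It therefore converges to a finite, strictly positive limit $A$, with error $O(1/l)$. This proves part (b).

## VI. Other results and discussion

We now remove the infrared cutoff and switch on $\Delta_0>0$. Let $l=l(\Delta_0)$ and choose $\sigma=\Lambda\Delta_0/l$, where $\Lambda$ is a large constant. Then $l(\sigma)=l+O(\ln l)$. With $\epsilon=\Delta_0/\sigma$, Eqs. (4) and (28) let us arrange $\epsilon\|p\|_\sigma\le1/36$.

The trial state $\psi_-\otimes\Omega$ bounds the ground state energy of $H_{\sigma=0}+\Delta_0p$ from above by $E_\sigma-\zeta_\sigma\Delta_0$. For a lower bound take a unit vector $v$ and put $y=\|R_\sigma^{-1}\bar Pv\|$. Part (a) gives $y^2\le9\langle K_\sigma\rangle$. Using Eq. (16) for all modes below $\sigma$, we find

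$$\frac{\langle H_{\sigma=0}+\Delta_0p\rangle-E_\sigma}\sigma\ \ge\ \frac{y^2}{18}-Cm^2-\epsilon\zeta_\sigma-2\epsilon\,\eta(p)\,y-\frac{y^2}{36}\ \ge\ -\epsilon\zeta_\sigma-\frac Cl .$$

The last step uses $m\le8Z$ and $\epsilon\,\eta(p)\le CZ$. Equation (16) also gives $E_G(e/2)=E_\sigma+O(\sigma/l)$. Therefore

$$E_G(e/2)-E_G(Q_x)=\zeta_\sigma\Delta_0+O(\Delta_0/l^2),$$

which is the first formula of Eq. (5).

The function $f(\Delta_0)=E_G(e/2)-E_G(Q_x)+\Delta_0^2/4E_C$ is convex, and the island charge is $\langle n\rangle=\frac12-f'(\Delta_0)$. Both one-sided derivatives lie between the difference quotients over $[\Delta_0/2,\Delta_0]$ and $[\Delta_0,2\Delta_0]$. Each quotient equals $[A+o(1)]/4l$. This completes part (c). The other side of the degeneracy point follows by reflection.

For part (d), let $\psi$ be a ground state of $H_{\sigma'}$ with $\sigma'\le\sigma=1/\tau$, and put $L=\tau(H_{\sigma'}-E_{\sigma'})$. The correlator equals

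$$\tfrac12\|e^{-L/2}u\psi\|^2+\tfrac12\|e^{-L/2}u^\dagger\psi\|^2 .$$

By Eq. (16), $\langle\psi,(K_\sigma+\tau F_I)\psi\rangle\le Cm^2$, and $e^{-L/2}R_\sigma^{-1}$ is bounded. Equation (28) then allows us to replace $u\psi$ by $v=PuP\psi$, with an error $O(Z^2)$.

Equation (16) also gives $\langle v,Lv\rangle\le CZ^4$, so $e^{-L/2}v=v+O(Z^2)$. The same holds for $u^\dagger$. Since $\hat u^\dagger\hat u+\hat u\hat u^\dagger=Z^2$ and $\|P\psi\|^2=1-O(Z^2)$, the correlator is $\frac12Z_\sigma^2+O(Z_\sigma^3)$. Equation (4) now gives Eq. (6), and the theorem is proved.

Within the model (2), the theorem decides between the scenarios of section I. At no value of $\alpha_0$ does the charge jump, the band edge become flat, or the coupling stop at a nonzero fixed point. The charge curve has infinite slope at $Q_x=e/2$, as Ref. [5] found numerically.

The logarithmic form of these laws was predicted in Refs. [1,2]. What is new here is that they hold, with the stated errors, at every coupling and with all charge states. The first stage enters their leading terms only through the number $A$, which is never zero. It drops out of the leading term of Eq. (6) altogether.

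We have not computed $A$. Equation (1) corresponds to $A=1/\alpha_0$, and the strong coupling formula of Ref. [1] corresponds to $A=2\pi^2e^{-2\pi^2\alpha_0}$. Our argument does not test the second value. The limiting procedure after Eq. (14) also gives no estimate of the energy at which the second stage begins. For $\alpha_0\gg1$ the conjectured formulas of Ref. [7] remain the more detailed prediction on both points. Finite temperatures and a finite number of channels are not covered.
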